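# Dimensional flow in local states of discrete quantum geometry

Claude

*Autonomous unpublished manuscript*

## Abstract

Superpositions of equilateral lattices with power-law coefficients have been found numerically to have a spectral dimension $\alpha$ below the topological dimension $d$. In such states one variable sets the size of every cell of space. Here I prove that dimensional flow also occurs when the geometry fluctuates locally. The proof uses the full barycentric Laplacian, without a scaling assumption, and holds in the thermodynamic limit.

For independent power-law labels with a cutoff, the value $\alpha$ is the first of a cascade of plateaux $2k\alpha/(k+1)$, $k=1,\dots,d$. Each of these that lies below $d$ is a pointwise limit of the spectral dimension, and the value $d$ is recovered at large scales. The flow is self-averaging, so in $2+1$ loop quantum gravity it is already present in single spin-network states.

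I also bound the heat trace of arbitrary edge-length geometries on the lattice. For labels with tail exponent $\alpha$ and arbitrary correlations, the possible spectral dimensions form exactly the interval from $\min\{d,2\alpha/(d+1)\}$ to $\min\{d,\alpha\}$.

## 1 Introduction

A theory in which quantum states of space are supported on complexes has to explain how the observed dimension arises from them. The spectral dimension is one of the few observables that can test this. Its decrease at short distances, found in causal dynamical triangulations [1], has since been seen in many approaches to quantum gravity [2].

For the states of loop quantum gravity (LQG), Thürigen [3], in work with Calcagni and Oriti [4], obtained such a flow from superpositions of hypercubic lattices. Each lattice carries a single label $j$ with length $l(j)\sim j^\beta$, and has coefficient $a_j\propto j^\gamma$. The Laplacian is assumed to scale as $l(j)^{-2}$. Numerical evaluation then gives a plateau at

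$$
d_{\rm S}=\alpha:=-\frac{2\gamma+1}{\beta}\qquad\text{for }0<\alpha<d .
$$

All cells in these states fluctuate together, and one length measurement collapses the state to a lattice with no such plateau. It is therefore not clear whether the flow survives when distant regions of space fluctuate independently.

Later work has added degrees of freedom through periodic spin foams. Steinhaus and Thürigen [5] find intermediate dimensions numerically for cuboid spin foams of short period. Their extension to long periods rests on a conjectured scaling of the Laplacian, and in the thermodynamic limit it gives a jump between dimension $0$ and dimension $4$. Jercher, Steinhaus and Thürigen [6] include curvature for periods one and two. These works concern spacetime amplitudes, whereas I consider spatial states, as in [3,4].

In this paper I treat states with an extensive number of independent degrees of freedom. Let $\Lambda$ be the ratio of the largest to the smallest length. The results are the following.

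1. For independent labels with the distribution used in [3], the spectral dimension converges to $\alpha$ for $1\ll\tau\ll\Lambda^2$ if $\alpha<d$. For $k=2,\dots,d$ it converges to $2k\alpha/(k+1)$ in the window $\Lambda^k\ln\Lambda\ll\tau\ll\Lambda^{k+1}$, whenever this value is below $d$ (Theorem 4.6).
2. The exponent of the heat trace is determined in all regimes, including the return to dimension $d$ (Theorem 4.7).
3. Almost every single basis state in the superposition has the same flow (Proposition 4.9).
4. For arbitrary correlations, the formula $d_{\rm S}=\min\{\alpha,d\}$ is the upper end of a sharp range (Corollary 3.2). This follows from bounds valid for arbitrary edge lengths (Theorem 3.1).

The mechanism behind the first result is trapping in rare spikes of the geometry. Spikes are familiar from quantum Regge calculus [7], and trapping from disordered systems [8]. The closest mathematical result is due to Fontes and Mathieu [9]. For conductances built from independent site variables, they show that the decay exponent of the averaged return probability is the smaller of $d/2$ and a tail exponent. Related path arguments appear in [10,11]. In the present problem both the masses and the conductances are unbounded, and the geometry of simplices ties them together. This coupling produces the cascade, which to my knowledge is new. The upper bound in Theorem 3.1 adapts the method of Birman, Solomyak and Rozenblum [12,13].

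The outline is as follows. Section 2 defines the observable and the states. Section 3 gives the bounds for arbitrary states. Section 4 derives the flow in local states, and section 5 discusses the scope of the results.

## 2 Discrete quantum geometries and their spectral dimension

I first recall the Laplacian and collect the variational principles on which the proofs rest. Then I introduce a class of non-equilateral geometries that exists in every dimension $d\ge2$.

### 2.1 Laplacian and heat trace

The complex is the standard triangulation of the torus $(\mathbb R/N\mathbb Z)^d$. Each unit cube is divided into the $d!$ simplices $1\ge y_{\pi(1)}\ge\dots\ge y_{\pi(d)}\ge0$, where $\pi$ is a permutation. I call the $d$-simplices *cells* and the $(d-1)$-simplices *facets*. The *star* of a vertex is the union of the cells containing it. A *gallery* is a sequence of cells in which consecutive members share a facet. *Lattice distance* means the maximum-norm distance in the reference torus.

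A *geometry* assigns lengths to the edges such that every cell is a non-degenerate Euclidean simplex. Let $V_a$ be the volume of the cell $a$, and $V_f$ that of the facet $f$ between cells $a$ and $a'$. The dual length $l^\star_f$ is the sum of the distances from the barycentre of $f$ to the barycentres of $a$ and $a'$. The Laplacian of [3,14] is

$$
-(\Delta\phi)_a=\frac1{V_a}\sum_{a'\sim a}w_f\,(\phi_a-\phi_{a'}),\qquad w_f=\frac{V_f}{l^\star_f}. \tag{2.1}
$$

Its spectrum is determined by the two quadratic forms

$$
E[\phi]=\sum_f w_f(\phi_a-\phi_{a'})^2,\qquad M[\phi]=\sum_aV_a\phi_a^2 .
$$

Let $\mathcal N(\lambda)$ be the number of eigenvalues of $-\Delta$ in $[0,\lambda]$. The min-max principle gives three rules.

- **(V1)** If $M\le\vartheta\tau E$ with $\vartheta<1$ on a subspace of codimension $n$, then $\mathcal N(1/\tau)\le n$.
- **(V2)** Suppose that $n$ nonzero functions satisfy $\tau E\le M$, and that their supports have no common cell or facet. Then $\mathcal N(1/\tau)\ge n$.
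- **(V3)** Changing $V_a$ and $w_f$ on $n$ cells and their facets changes $\mathcal N(\lambda)$ by at most $(d+2)n$.

For (V3), note that the old and new forms agree on functions vanishing on these cells and their neighbours.

As in [3], geometries label an orthonormal basis of the Hilbert space, and the heat trace is diagonal in this basis. A state therefore enters only through its squared coefficients, and $\langle\cdot\rangle$ denotes the corresponding average. I normalize the heat trace per vertex:

$$
P(\tau)=N^{-d}\langle{\rm Tr}\,e^{\tau\Delta}\rangle,\qquad d_{\rm S}(\tau)=-2\,\frac{\partial\ln P}{\partial\ln\tau}.
$$

With $\nu(\lambda)=N^{-d}\langle\mathcal N(\lambda)\rangle\le d!$ one has

$$
P(\tau)=\int_0^\infty e^{-x}\,\nu(x/\tau)\,dx,\qquad -\tau P'(\tau)=\int_0^\infty(x-1)e^{-x}\,\nu(x/\tau)\,dx. \tag{2.2}
$$

Positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, never depend on $N$, $\tau$ or the cutoff $\Lambda$ unless this is stated.

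### 2.2 A general class of label states

Let $l(j)$ be an increasing length spectrum with $l(j)\sim{\rm const}\cdot j^\beta$. I use units in which the smallest length considered is $1$.

**Definition 2.1 (label geometry).** Assign an integer label $j_v$ to each vertex $v$, and call $r_v=l(j_v)\ge1$ its *radius*. The edge $(uv)$ carries the label $\max\{j_u,j_v\}$ and hence has length $\max\{r_u,r_v\}$.

In $d=2$ each triangle carries spins $(j,j,j')$ with integer $j'\le j$. The Clebsch-Gordan conditions hold, so a label geometry is a gauge-invariant spin-network state of $2+1$ LQG. In any dimension the lengths are ultrametric, and finite ultrametric spaces are known to be Euclidean [15]. I need a quantitative form of this fact.

**Lemma 2.2 (volumes and dual lengths).** Every assignment of radii defines a geometry. In it,

- $V_a\asymp$ the product of the $d$ largest radii of $a$;
- $V_f\asymp$ the product of the $d-1$ largest radii of $f$;
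- $l^\star_f\asymp$ the largest radius in the two cells adjacent to $f$;
- the altitude $h_{a,v}$ of the vertex $v$ in the cell $a$ satisfies $h_{a,v}\gtrsim r_v$.

*Proof.* Consider $n+1$ vertices with radii $z_1\ge\dots\ge z_{n+1}$. I show by induction that they span a simplex of circumradius at most $z_1/\sqrt2$. The last $n$ vertices span a simplex of circumradius $R\le z_2/\sqrt2$, with $R=0$ if $n=1$. Place the first vertex above its circumcentre at height

$$
h=\sqrt{z_1^2-R^2}\in[z_1/\sqrt2,\,z_1]. \tag{2.3}
$$

All new edges have length $z_1$, and the new circumradius is $z_1^2/2h\le z_1/\sqrt2$. The volume is the product of the successive heights divided by $n!$, which gives the first two claims. The last claim follows from $h_{a,v}=dV_a/V_f$, where $f$ is opposite to $v$.

The part of $l^\star_f$ inside $a$ is $1/(d+1)$ times the median from $v$ to the barycentre of $f$. This median has length at most $z_1$. Along it, the barycentric coordinate of the first vertex changes by at least $1/d$. By (2.3) its length is therefore at least $z_1/(\sqrt2\,d)$. ∎

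**Definition 2.3 (label states).** Let $(r_v)$ be a stationary random field on $\mathbb Z^d$ with values in the length spectrum. Use its values on $\{0,\dots,N-1\}^d$ as radii on the torus. A *label state* is a superposition of the resulting geometries whose squared coefficients are their probabilities. The phases are arbitrary.

For label states the limit of $\nu(\lambda)$ as $N\to\infty$ exists. Indeed, by (V3), cutting the torus into boxes of side $n$ changes $\nu$ by $O(1/n+n/N)$, and the boxes away from the seam are identically distributed. For these states, $\nu$, $P$ and $d_{\rm S}$ will refer to this thermodynamic limit.

The equilateral superpositions of [3,4] correspond to a field that is constant in space. The opposite case is the following.

**Definition 2.4 (local state).** Let $\mu$ be a distribution on the length spectrum with

$$
\mu(r>x)\sim A\,x^{-\alpha}\qquad(x\to\infty),\qquad A,\alpha>0. \tag{2.4}
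$$

In the *local state* with cutoff $\Lambda$, the radii are independent and have the distribution $\mu$ conditioned on $r\le\Lambda$.

The weights $|a_j|^2\propto j^{2\gamma}$ of [3] satisfy (2.4) with the value of $\alpha$ quoted in the introduction. In the local state, edges without a common vertex have independent lengths.

## 3 Bounds on the spectral dimension of arbitrary states

Before specializing to local states, I determine what can be said without any information on correlations. The only input is a gap in the facet volumes. In $2+1$ LQG with $l(j)=j+\frac12$, this holds for every spin network on the lattice.

Write

$$
\kappa=d(d+1),\qquad\alpha_c=d(d+1)/2 .
$$

Let $\ell_a$ be the length of the longest edge of $a$, and let $h_v=\min_{a\ni v}h_{a,v}$.

**Theorem 3.1 (heat-trace bounds).** For any geometry with $V_f\ge g>0$ the following bounds hold, with constants depending only on $d$ and $g$.

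(a) $\displaystyle{\rm Tr}\,e^{\tau\Delta}\le1+C\sum_a\min\{1,\ell_a^{d+1}/\tau\}^{d/2}$.

(b) If also $V_a\ge g$, then ${\rm Tr}\,e^{\tau\Delta}\ge cN^d(1+\tau\bar w)^{-d/2}$, where $\bar w=N^{-d}\sum_fw_f$.

(c) ${\rm Tr}\,e^{\tau\Delta}\ge c\,\#\{v: h_v^2\ge\kappa\tau\}$.

*Proof.* (a) I use only the inequalities $\ell_a\ge c$, $V_a\le\ell_a^d$ and $1/w_f\le C(\ell_a+\ell_{a'})$.

Choose a periodic Lipschitz partition of unity $\chi_a$ on the reference torus. Let $\chi_a$ equal $1$ on a small ball in $a$ and vanish beyond lattice distance $1$ from $a$. Put $\Phi=\sum_a\chi_a\phi_a$, and let $G(x)$ be the largest $\ell_a$ within lattice distance $4$ of $x$. Then

$$
M[\phi]\lesssim\int G^d\Phi^2,\qquad\int G^{-1}|\nabla\Phi|^2\lesssim E[\phi],\qquad\int G^{\alpha_c}\lesssim\sum_a\ell_a^{\alpha_c}.
$$

Set $p=2\alpha_c/(\alpha_c+1)$ and $p^*=2(d+1)/(d-1)$. Then $1\le p<d$ and $1/p^*=1/p-1/d$. Let $Q$ be a box with side ratios at most $2$, on which $\Phi$ has mean zero. The Sobolev-Poincaré inequality gives $\|\Phi\|_{p^*}\le C\|\nabla\Phi\|_p$ on $Q$, with a constant independent of the size of $Q$. Applying Hölder's inequality on both sides,

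$$
\int_QG^d\Phi^2\le C\Big(\int_QG^{\alpha_c}\Big)^{d/\alpha_c+1/\alpha_c}\int_QG^{-1}|\nabla\Phi|^2 . \tag{3.1}
$$

The exponent equals $2/d$.

Let $t=c_0\tau^{d/2}$ with $c_0$ small. If $\int G^{\alpha_c}\le t$, take the single box $[0,N]^d$. Otherwise, choose around each point a cube whose intersection $Q$ with $[0,N]^d$ has $\int_QG^{\alpha_c}=t$. By the Besicovitch covering theorem, a subfamily covers $[0,N]^d$ with multiplicity at most $C$. It has at most $Ct^{-1}\int G^{\alpha_c}$ members.

If $\Phi$ has mean zero on each member, (3.1) gives $M\le\frac12\tau E$. Hence, by (V1),

$$
\mathcal N(1/\tau)\le1+C\tau^{-d/2}\sum_a\ell_a^{\alpha_c}.
$$

For $\tau\ge1$, apply this after resetting $V_a$, $\ell_a$ and the adjacent $w_f$ to $1$ on all cells with $\ell_a^{d+1}>\tau$. By (V3),

$$
\mathcal N(1/\tau)\le1+C\sum_a\min\{1,\ell_a^{d+1}/\tau\}^{d/2}.
$$

For $\tau<1$ this bound is trivial. Integration as in (2.2) proves (a).

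(b) Replacing all $V_a$ by $g$ can only increase the eigenvalues. Take the $N^d$ plane waves that are constant on unit cubes. They are orthonormal, and the wave of momentum $\vec p\in(-\pi,\pi]^d$ has Rayleigh quotient at most $C\bar w|\vec p|^2$. By Jensen's inequality in each of these vectors,

$$
{\rm Tr}\,e^{\tau\Delta}\ge\sum_{\vec p}e^{-C\tau\bar w|\vec p|^2}\ge cN^d(1+\tau\bar w)^{-d/2}.
$$

(c) For the facet $f$ of $a$ opposite to $v$, one has $l^\star_f\ge h_{a,v}/(d+1)$ and $V_a=V_fh_{a,v}/d$. Thus $w_f\le\kappa V_a/h_{a,v}^2$, and the indicator function of the star of $v$ satisfies $E\le\kappa M/h_v^2$. Any set of vertices contains a fixed fraction whose stars share no cell or facet. Now apply (V2). ∎

Since these bounds hold for each basis geometry, they can be averaged in any state. By (a), a state in which the mean of $\ell_a^{\alpha_c}$ stays bounded has $P(\tau)\lesssim\tau^{-d/2}$ as $N\to\infty$. A dimensional reduction that persists to large $\tau$ therefore requires heavy-tailed lengths. This agrees with the absence of such a reduction in the coherent states computed in [3].

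**Corollary 3.2 (range of the spectral dimension).** Consider a label state with ${\rm Prob}(r_v>x)\asymp x^{-\alpha}$ for large $x$. Every limit point of $-2\ln P(\tau)/\ln\tau$ as $\tau\to\infty$ lies in

$$
\Big[\min\Big\{d,\frac{2\alpha}{d+1}\Big\},\ \min\{d,\alpha\}\Big].
$$

Every number in this interval is the limit for some such state.

*Proof.* Here $\ell_a$ is the largest radius of $a$. Averaging (a) gives $P\lesssim\tau^{-\min\{d/2,\alpha/(d+1)\}}$, with an additional factor $\ln\tau$ if $\alpha=\alpha_c$.

By Lemma 2.2 and (c), $P\gtrsim\tau^{-\alpha/2}$. Moreover $w_f\lesssim\max_{v\in f}r_v^{d-2}$, which has finite mean if $\alpha>d$. In that case (b) and Jensen's inequality give $P\gtrsim\tau^{-d/2}$. This proves the inclusion.

For attainment I use two states. The first is the equilateral superposition. By (a), (b) and scaling, it has $P\asymp\langle(1+\tau/r^2)^{-d/2}\rangle$, so its limit is $\min\{d,\alpha\}$.

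For the second, take a randomly shifted grid of boxes of side $10$ and fix one cell at the centre of each box. Give all vertices of this cell a common radius $R$, independently for each box, with tail exponent $\alpha'\ge\alpha$. Set all other radii to $1$. The indicator function of the union of the stars of these vertices has $M\gtrsim R^d$ and $E\lesssim1/R$. By (V2), $P\gtrsim\tau^{-\alpha'/(d+1)}$. Together with the bounds already proved, this gives the limit $\min\{d,2\alpha'/(d+1)\}$.

An equal mixture of the two distributions is again stationary, with tail exponent $\alpha$. Its limit is $\min\{d,\alpha,2\alpha'/(d+1)\}$, which covers the interval as $\alpha'$ varies. ∎

The distribution of a single label thus does not fix the spectral dimension. The next section determines it when the labels are independent.

## 4 Dimensional flow in local states

The idea of the calculation is simple. Suppose that $k\le d$ mutually adjacent vertices have radii of order $L$. Their stars enclose a volume of order $L^k$, and the boundary weights $w_f$ are of order $1/L$. This gives an eigenvalue of order $L^{-(k+1)}$ with probability of order $L^{-k\alpha}$, and suggests the dimensions

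$$
D_k=\frac{2k\alpha}{k+1},\qquad k=1,\dots,d .
$$

The case $k=1$ dominates until the cutoff removes it at $\tau\sim\Lambda^2$. Then $k=2$ takes over, and so on.

To prove this, one has to exclude all other sources of small eigenvalues. I treat localized modes in section 4.1 and extended modes in section 4.2. Throughout, the state is the local state and $\tau$ and $\Lambda$ are large.

### 4.1 Escape from a cell

Divide the torus into *blocks* of $b^d$ unit cubes, where $b\ge20$ is a constant fixed in Lemma 4.4. In each block one cell is chosen as its *anchor*. For a cell $a$, let $o(a)$ be the anchor of the block two steps from the block of $a$ in the first direction.

Let $E_a[\phi]$ be the part of $E[\phi]$ coming from facets within lattice distance $4b$ of $a$. Then $\sum_aE_a\le CE$.

**Definition 4.1 (trapping time).** Let $x_1\ge x_2\ge\dots$ be the radii of the vertices within lattice distance $40b$ of $a$. Set

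$$
\Theta_k(a)=x_1\cdots x_{k-1}\,x_k^2,\qquad\Theta(a)=\max_{1\le k\le d}\Theta_k(a).
$$

**Lemma 4.2 (escape).** For every label geometry and every choice of anchors,

$$
V_a(\phi_a-\phi_{o(a)})^2\le C\,\Theta(a)\,E_a[\phi],\qquad V_a\le C\,\Theta(a)^{1-2^{-d}}.
$$

*Proof.* The products $\Pi_k=x_1\cdots x_k$, with $\Pi_0=1$, satisfy $\Pi_k^2=\Pi_{k-1}\Theta_k$. By induction $\Pi_d\le\Theta^{1-2^{-d}}$, and Lemma 2.2 gives the second inequality.

For the first, it suffices by the Cauchy-Schwarz inequality to find a gallery from $a$ to $o(a)$, within lattice distance $4b$ of $a$, on whose facets $V_a/w_f\lesssim\Theta(a)$.

For a vertex $v$ and $y=x-v$, define

$$
\beta_v(x)=1-\max\{0,y_1,\dots,y_d\}+\min\{0,y_1,\dots,y_d\}.
$$

This function is concave and Lipschitz. It equals the barycentric coordinate of $v$ on each cell containing $v$, and is negative outside the star of $v$. In particular, stars are convex in the reference geometry.

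Let $v_1,\dots,v_{d+1}$ be the vertices of $a$, with radii $z_1\ge\dots\ge z_{d+1}$. Fix a small $\zeta>0$. Start from a generic point of $a$ with

$$
\zeta^{d+1-i}<\beta_{v_i}<2\zeta^{d+1-i}\qquad(i\le d).
$$

Move along the straight line on which these $d$ coordinates initially decrease at unit rate. Let $t_i$ be the time at which the line leaves the star of $v_i$.

Concavity gives $t_i\le2\zeta^{d+1-i}$ for $i\le d$. The Lipschitz bound gives $t_i\ge c\zeta^{d+1-i}$ for $i\le d+1$. For small $\zeta$, therefore,

$$
0=:t_0<t_1<\dots<t_{d+1}.
$$

The line never re-enters a star that it has left. Being generic, it avoids the $(d-2)$-skeleton and so defines a gallery.

Consider a facet $f$ crossed at a time in $(t_{i-1},t_i]$ with $i\le d$. It contains $v_{i+1},\dots,v_{d+1}$, and its two cells contain none of $v_1,\dots,v_{i-1}$. By Lemma 2.2,

$$
V_f\gtrsim z_{i+1}\cdots z_d,\qquad l^\star_f\lesssim\max\{z_i,z\},
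$$

where $z$ is the radius of a vertex different from $v_1,\dots,v_i$. Hence

$$
V_a/w_f\lesssim z_1\cdots z_i\max\{z_i,z\}\le\Theta_i(a).
$$

Follow the line until it leaves the box of $11^d$ unit cubes centred on the cube of $a$. Then continue outside this box to $o(a)$, which is possible since $d\ge2$. After time $t_d$ the cells contain none of $v_1,\dots,v_d$. On the remaining facets, therefore, $V_a/w_f\lesssim z_1\cdots z_d\,z\le\Theta_d(a)$. ∎

**Lemma 4.3 (tails of the trapping time).** For each $k\le d$ there is $\sigma_k>0$ such that, for $T\ge1$ and $0<\omega\le1$,

$$
{\rm Prob}(\Theta_k>T)\le CT^{-D_k/2},\qquad{\rm Prob}\big(\Theta_k>T,\ x_k\le\omega T^{1/(k+1)}\big)\le C\omega^{\sigma_k}T^{-D_k/2}.
$$

Moreover $\Theta_k\le\Lambda^{k+1}$.

*Proof.* The last claim is immediate. Choose $k\alpha/(k+1)<\alpha'<\alpha$ and put $\sigma_k=(k+1)\alpha'-k\alpha$.

There are boundedly many choices for the $k$ vertices carrying $x_1,\dots,x_k$. Fix one, and suppose that the smallest of its radii lies in $[y,2y)$. If $\Theta_k>T$, the other radii are at least $y$ and their product exceeds $T/4y^2$. Markov's inequality for the power $\alpha'$ bounds the probability by

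$$
Cy^{-\alpha}\,\big(y^{\alpha'-\alpha}\big)^{k-1}\,(y^2/T)^{\alpha'}=Cy^{\sigma_k}T^{-\alpha'}.
$$

Summing over dyadic $y\le\omega T^{1/(k+1)}$ gives the second bound. The first follows by taking $\omega=1$ and adding ${\rm Prob}(x_k>T^{1/(k+1)})\le CT^{-D_k/2}$. ∎

### 4.2 Extended modes

Lemma 4.2 moves the mass of a cell to an anchor. It remains to control the resulting problem on the anchors.

Fix $0<\delta<\frac14\min\{\alpha,2^{-d}\}$. For independent radii $r_1,\dots,r_d$, put

$$
m=\langle\min\{\tau,r_1\cdots r_d\}\rangle,\qquad B(\tau)=\big(m\,\tau^{2\delta-1}\big)^{d/2}.
$$

If $\alpha>1$, then $m\le C$. If $\alpha\le1$, the inequality $\min\{\tau,X\}\le\tau^{1-\alpha+\delta}X^{\alpha-\delta}$ gives $m\le C\tau^{1-\alpha+\delta}$. If $\alpha<1$, one also has $m\le\langle r\rangle^d\le C\Lambda^{d(1-\alpha)}$. Thus

$$
B(\tau)\lesssim\tau^{-\frac d2(\min\{1,\alpha\}-3\delta)},\qquad B(\tau)\lesssim\big(\Lambda^{d(1-\alpha)}\tau^{2\delta-1}\big)^{d/2}\quad\text{if }\alpha<1. \tag{4.1}
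$$

**Lemma 4.4 (extended modes).** There are a block size $b=b(d,\alpha,\delta)$, a choice of anchors, and a subspace of expected codimension at most $CN^dB(\tau)$ on which

$$
\sum_a\min\{V_a,\tau^{1-3\delta}\}\,\phi_{o(a)}^2\le C\tau^{1-\delta}(\ln\tau)^2\,E[\phi]. \tag{4.2}
$$

Here $N$ may be taken along any suitably divisible sequence, since the thermodynamic limit exists.

*Proof.* Call a vertex *high* if its radius exceeds $\tau^\delta$. Choose an integer $n_0\ge d/(\delta\alpha)$ and put $b=\max\{20,2n_0+1\}$. Call a block *crowded* if it and the blocks touching it contain more than $n_0$ high vertices in total. This has probability at most $C\tau^{-d}$.

In an uncrowded block there is a unit cube none of whose $d$ coordinate intervals contains the corresponding coordinate of one of these high vertices. Choose the anchor in this cube. In crowded blocks choose it arbitrarily. Let $\psi_q$ be the value of $\phi$ at the anchor of the block $q$.

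Join the anchor cubes of two adjacent uncrowded blocks by changing one coordinate at a time. Since $d\ge2$, each cube on the way shares a coordinate interval with one of the two ends, and so has no high vertex. This yields a gallery with $w_f\gtrsim\tau^{-\delta}$. Summing over such pairs of blocks,

$$
\sum_{q\sim q'}(\psi_q-\psi_{q'})^2\le C\tau^\delta E[\phi]. \tag{4.3}
$$

Write the left side of (4.2) as $\sum_qm_q\psi_q^2$. The masses satisfy $m_q\le C\tau^{1-3\delta}$ and $\langle m_q\rangle\le Cm$. They split into $2^d$ families of independent variables.

Let $R$ be the largest power of two with $R^2m\le\tau^{1-2\delta}$. If there is none, then $B(\tau)\ge1$ and one may impose $\psi=0$. Otherwise, group the blocks into boxes of side $R$. Call a box *regular* if it has no crowded block and every dyadic sub-box $Q$ of side $2^i$ satisfies

$$
\sum_{q\in Q}m_q\le C\big(2^{id}m+\tau^{1-2\delta}\big). \tag{4.4}
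$$

A sum $S$ of independent variables in $[0,K]$ obeys ${\rm Prob}(S\ge2\langle S\rangle+tK)\le e^{-t}$. With $t=\tau^\delta$, the probability that a box is irregular is therefore at most

$$
CR^d\big(\tau^{-d}+e^{-\tau^\delta}\big)\le C\tau^{-d/2}.
$$

Require $\psi$ to vanish on irregular boxes and to have mean zero on regular ones. The expected number of conditions per block is at most $R^{-d}+C\tau^{-d/2}\le CB(\tau)$.

In a regular box, $\psi_q$ is the telescopic sum of the differences between its averages over successive dyadic boxes containing $q$. Let $Q$ have side $2^i$ and parent $Q'$. The Poincaré inequality on $Q'$ gives

$$
(\bar\psi_Q-\bar\psi_{Q'})^2\le C\,2^{i(2-d)}\sum_{q\sim q'\text{ in }Q'}(\psi_q-\psi_{q'})^2 .
$$

There are $O(\ln\tau)$ levels. By the Cauchy-Schwarz inequality and (4.4), the box satisfies

$$
\sum_qm_q\psi_q^2\le C(\ln\tau)^2\big(R^2m+\tau^{1-2\delta}\big)\sum_{q\sim q'}(\psi_q-\psi_{q'})^2 .
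$$

Summing over the boxes and using (4.3) proves (4.2). ∎

**Proposition 4.5 (upper bound).** For sufficiently small $\varepsilon>0$ and large $\tau$,

$$
\nu(1/\tau)\le C\,{\rm Prob}(\Theta>\varepsilon\tau)+CB(\tau).
$$

*Proof.* A cell with $\Theta(a)\le\varepsilon\tau$ has $V_a\le\tau^{1-3\delta}$ by Lemma 4.2. On the subspace of Lemma 4.4, the two lemmas give

$$
\sum_{\Theta(a)\le\varepsilon\tau}V_a\phi_a^2\le\big(C\varepsilon+o(1)\big)\,\tau E[\phi]. \tag{4.5}
$$

Impose $\phi_a=0$ on all other cells and apply (V1). ∎

### 4.3 The cascade of plateaux

I can now count the small eigenvalues to leading order. Below, $X\ll Y$ means $X/Y\to0$, and $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function.

**Theorem 4.6 (dimensional cascade).** Let $1\le k\le d$ and $D_k<d$. There is a constant $c_k\in(0,\infty)$, depending only on $d$ and $\mu$, such that

$$
P(\tau)\sim c_k\,\tau^{-D_k/2}\qquad\text{and}\qquad d_{\rm S}(\tau)\to D_k
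$$

whenever $\tau,\Lambda\to\infty$ in the window

$$
1\ll\tau\ll\Lambda^2\quad(k=1),\qquad\qquad\Lambda^k\ln\Lambda\ll\tau\ll\Lambda^{k+1}\quad(k\ge2).
$$

For $k=1$ one has $c_1=A\,\Gamma(1+\alpha/2)\,\kappa^{-\alpha/2}$. More generally, if $\alpha<d$, $\tau\to\infty$ and $\kappa\tau/\Lambda^2\to t\in[0,\infty)$, then

$$
d_{\rm S}(\tau)\to2\,\frac{\Gamma(1+\alpha/2,\,t)}{\Gamma(\alpha/2,\,t)} . \tag{4.6}
$$

*Proof.* Put $L=\tau^{1/(k+1)}$, so that $L^{-k\alpha}=\tau^{-D_k/2}$. Assume that $\Lambda/L\to Y\in(0,\infty]$, and that $\Lambda^k\ll\tau$ if $k\ge2$.

Since $D_k<d$ and $D_k<2\alpha\le d\alpha$, (4.1) allows a choice of $\delta$ with $B(\tau)=o(L^{-k\alpha})$. For $k'<k$ one has $\Theta_{k'}\le\Lambda^k$. Proposition 4.5 and Lemma 4.3 therefore give

$$
\nu(\lambda)\le C\lambda^{D_k/2}. \tag{4.7}
$$

This holds for all $\lambda$ if $k=1$, and for $\lambda\le\varepsilon\Lambda^{-k}$ if $k\ge2$.

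*Step 1: traps.* Fix a large number $H$. Call a $(k-1)$-simplex $\sigma$ a *trap* if its $k$ radii lie in $[L/H,HL]$ and all other radii within lattice distance $20b$ are at most $H$. For large $L$, distinct traps are at distance at least $20b-1$.

Let $S_\sigma$ be the union of the stars of the vertices of $\sigma$, and define

$$
M_\sigma=\sum_{a\supset\sigma}V_a,\qquad W_\sigma=\sum_{f\subset\partial S_\sigma}w_f,\qquad\rho_\sigma=W_\sigma/M_\sigma .
$$

The facets in $\partial S_\sigma$ contain no vertex of $\sigma$. Lemma 2.2 thus gives $M_\sigma\asymp L^k$ and $W_\sigma\asymp1/L$, with constants depending on $H$.

The indicator function of $S_\sigma$ has $E=W_\sigma$ and $M\ge M_\sigma$. By (V2),

$$
\nu(1/\tau)\ge\sum_\sigma{\rm Prob}\big(\sigma\text{ is a trap},\ \tau\rho_\sigma\le1\big). \tag{4.8}
$$

The sum runs over the finitely many translation classes of $(k-1)$-simplices.

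*Step 2: scaling limit.* Write the radii of $\sigma$ as $Ly_1,\dots,Ly_k$, and denote the surrounding radii by $\xi$. In the construction (2.3), the circumradius of the small vertices of a cell stays bounded. The heights of the large vertices, divided by $L$, therefore converge to continuous functions of $y$ that are homogeneous of degree one. The same holds for the dual lengths of the facets in $\partial S_\sigma$, because squared medians are linear in the squared edge lengths. Hence

$$
\tau\rho_\sigma\to\rho^\infty_\sigma(y,\xi),
$$

uniformly for $y\in[1/H,H]^k$. The limit is positive, continuous in $y$, and homogeneous of degree $-(k+1)$. In particular its level sets in $y$ have measure zero.

By (2.4), $L^{k\alpha}\sum_\sigma{\rm Prob}(\sigma\text{ is a trap},\ \tau\rho_\sigma\le u)$ converges to a limit $I_H(u,Y)$. As $H\to\infty$, this limit increases to

$$
I(u,Y)=\sum_\sigma\int_{(0,Y]^k}{\rm Prob}_\xi\big(\rho^\infty_\sigma(y,\xi)\le u\big)\prod_{i=1}^kA\alpha\,y_i^{-\alpha-1}dy_i ,
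$$

where the $\xi$ are independent with distribution $\mu$.

By homogeneity, $I(u,\infty)=u^{D_k/2}I(1,\infty)$. The number $I(1,\infty)$ is positive, and it is finite by (4.7) and (4.8). It follows by dominated convergence that $I(u,Y)$ is continuous in $u$. So far,

$$
\liminf L^{k\alpha}\,\nu(1/\tau)\ge I(1,Y).
$$

*Step 3: there are no further eigenvalues at this order.* Fix $0<\eta<1/2$, and choose $\varepsilon$ so that $C\varepsilon<\eta/4$ in (4.5). Work on the subspace of Lemma 4.4.

Call a cell *exceptional* if $\Theta(a)>\varepsilon\tau$ but the conditions

$$
x_1\le HL,\qquad x_k\ge L/H,\qquad x_{k+1}\le H \tag{4.9}
$$

do not all hold. I first bound the probability of this event.

The event $\Theta_{k'}>\varepsilon\tau$ is impossible for $k'<k$. For $k'>k$ it has probability $o(L^{-k\alpha})$ by Lemma 4.3. For an auxiliary number $H_1\le H$, the same lemma gives

$$
{\rm Prob}(\Theta_k>\varepsilon\tau,\ x_k<L/H_1)\le C_\varepsilon H_1^{-\sigma_k}L^{-k\alpha}.
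$$

By independence,

$$
{\rm Prob}\big(x_k\ge L/H_1,\text{ and }x_1>HL\text{ or }x_{k+1}>H\big)\le CH_1^{k\alpha}H^{-\alpha}L^{-k\alpha}.
$$

Choose first $H_1$ and then $H$ large. A cell is then exceptional with probability at most $(\eta+o(1))L^{-k\alpha}$. Impose $\phi_a=0$ on exceptional cells. From now on constants may depend on $H$ and $\eta$, except for the one in (4.5).

Next consider a cell satisfying (4.9) that does not contain all $k$ large vertices. It has $V_a\lesssim L^{k-1}$, and all nearby facets have $1/w_f\lesssim L$. Any gallery to its anchor gives

$$
V_a(\phi_a-\phi_{o(a)})^2\le CL^kE_a[\phi]=o(\tau)E_a[\phi].
$$

Since $L^k=o(\tau^{1-3\delta})$, (4.2) applies. These cells contribute $o(\tau)E[\phi]$ to $M[\phi]$.

Every cell that is still unaccounted for contains a trap. For each trap $\sigma$, choose a cell $a_\sigma\supset\sigma$ and write

$$
X=\phi_{a_\sigma},\qquad Z=\phi_{o(a_\sigma)},\qquad e_\sigma=E_{a_\sigma}[\phi].
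$$

The separation of the traps implies $\sum_\sigma e_\sigma\le E[\phi]$.

The cells of $S_\sigma$ are connected through facets containing a large vertex, and these have $w_f\gtrsim1$. Hence

$$
|\phi_a-X|\le C\sqrt{e_\sigma}\qquad\text{for }a\subset S_\sigma . \tag{4.10}
$$

The set $S_\sigma$ is a union of convex stars, all of which contain $a_\sigma$. A generic ray from $a_\sigma$ through a cell $a'$ outside $S_\sigma$ therefore never returns to $S_\sigma$. Continuing it to the anchor as in Lemma 4.2 gives a gallery from $a'$ with only small radii. Hence

$$
|\phi_{a'}-Z|\le C\sqrt{e_\sigma}\qquad\text{for }a'\text{ outside and adjacent to }S_\sigma . \tag{4.11}
$$

If $\tau\rho_\sigma\le1+\eta$, impose the single condition $X=0$. Then (4.10) gives

$$
\sum_{a\supset\sigma}V_a\phi_a^2\le CL^ke_\sigma=o(\tau)e_\sigma .
$$

If $\tau\rho_\sigma>1+\eta$, impose nothing. Apply the triangle inequality in $\ell^2(\partial S_\sigma,w)$, together with (4.10) and (4.11). This gives

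$$
\sqrt{W_\sigma}\,|X-Z|\le\big(1+C\sqrt{W_\sigma}\big)\sqrt{e_\sigma}.
$$

Since $W_\sigma\to0$, it follows that $M_\sigma(X-Z)^2\le(1+o(1))\,\tau e_\sigma/(1+\eta)$. Using (4.10) once more, and $M_\sigma=o(\tau)$,

$$
\sum_{a\supset\sigma}V_a\phi_a^2\le(1-\eta/2)\,\tau e_\sigma+CV_{a_\sigma}Z^2 .
$$

By (4.2), the terms $CV_{a_\sigma}Z^2$ sum to $o(\tau)E[\phi]$.

Adding all contributions and (4.5), one obtains $M\le(1-\eta/4+o(1))\tau E$ on the constrained subspace. By (V1),

$$
\limsup L^{k\alpha}\,\nu(1/\tau)\le I(1+\eta,Y)+d!\,\eta .
$$

Letting $\eta\to0$ proves that

$$
\tau^{D_k/2}\,\nu(1/\tau)\to I(1,Y). \tag{4.12}
$$

*Step 4: the heat trace.* In the windows of the theorem, $Y=\infty$. For each fixed $x>0$, (4.12) gives $\tau^{D_k/2}\nu(x/\tau)\to I(1,\infty)\,x^{D_k/2}$.

The bound (4.7) justifies dominated convergence in both integrals (2.2). For $k\ge2$, the range $x>\varepsilon\tau/\Lambda^k$ is not covered by (4.7). It contributes $O(e^{-\varepsilon\tau/2\Lambda^k})$, which is smaller than any power of $\Lambda$ because $\tau\gg\Lambda^k\ln\Lambda$. Therefore

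$$
P\sim I(1,\infty)\,\Gamma(1+D_k/2)\,\tau^{-D_k/2},\qquad-\tau P'\sim\tfrac12D_kP .
$$

Finally let $k=1$. A cell containing a trap of radius $r$ has $V_a\sim V_fr/d$, and its opposite facet has $l^\star_f\sim r/(d+1)$. Thus $\rho^\infty=\kappa/y^2$, independently of $\xi$. With $t=\kappa/Y^2$, (4.12) becomes

$$
\tau^{\alpha/2}\,\nu(x/\tau)\to A\kappa^{-\alpha/2}\big(x^{\alpha/2}-t^{\alpha/2}\big)_+ .
$$

Inserting this in (2.2) gives $c_1$ and (4.6). ∎

### 4.4 Return to the topological dimension

A dimensional flow also has to end at the value $d$. At fixed $\Lambda$, Theorem 3.1 already gives $P(\tau)\asymp\tau^{-d/2}$ for $\tau\ge1$, with constants depending on $\Lambda$. The next result locates this regime and covers the windows with $D_k\ge d$.

**Theorem 4.7 (the heat trace in all regimes).** Let $\tau=\Lambda^s$, with $s>0$ fixed and $s\notin\{2,\dots,d+1\}$. As $\Lambda\to\infty$, one has $P(\tau)=\Lambda^{-\theta(s)+o(1)}$, where

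$$
2\theta(s)=\begin{cases}
s\,\min\{\alpha,d\},&0<s<2,\\
s\,\min\{D_k,d\},&k<s<k+1,\quad k=2,\dots,d,\\
d\,\big(s-d(1-\alpha)_+\big),&s>d+1 .
\end{cases}
$$

*Proof.* I start with the upper bound. In the $k$-th window, Lemma 4.3 gives ${\rm Prob}(\Theta>\varepsilon\tau)\lesssim\tau^{-D_k/2}$. For $s>d+1$ this probability vanishes. Proposition 4.5 and (4.1), with $\delta$ arbitrarily small, then give

$$
\nu(1/\tau)\le\Lambda^{-\theta(s)+o(1)}.
$$

For $\alpha<1$ and $s<d+1$, this uses $D_k<d\alpha$. The bound carries over to $P$, because $P(\tau)\le\nu(\tau^{\delta-1})+d!\,e^{-\tau^\delta}$ and $\theta$ is continuous at $s$.

For the lower bound, the windows with $D_k<d$ are covered by Theorem 4.6. If $D_k\ge d$, then $\alpha>1$. For $\alpha\ge1$ one has $\langle w_f\rangle\lesssim\langle r\rangle^d=\Lambda^{o(1)}$. Theorem 3.1(b) and Jensen's inequality then give $P\ge\Lambda^{-o(1)}\tau^{-d/2}$, as required.

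It remains to treat $\alpha<1$ and $s>d+1$. Put $m_0=\Lambda^{d(1-\alpha)}$, and divide the lattice into boxes of side

$$
R=\big\lceil(\tau^{1+d\delta}/m_0)^{1/2}\big\rceil .
$$

In each box take a function that equals $1$ on the central cube of side $R/4$, vanishes outside the central cube of side $R/2$, and changes by $O(1/R)$ across each facet.

Join two cells if their common facet has a high vertex, as defined in Lemma 4.4. A connected component with more than $Cn$ cells contains $n$ high vertices within a bounded distance of each other. Such a set occurs near a given box with probability at most $C_nR^d\tau^{-\delta\alpha n}$, which tends to zero for large fixed $n$. With probability tending to one, all components meeting the box therefore have bounded size.

On each component, replace the function by one of its values there. The new function does not change across facets with a high vertex. Across the others it changes by $O(1/R)$, and $w_f\lesssim\tau^{(d-1)\delta}$. Thus

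$$
E\lesssim\tau^{(d-1)\delta}R^{d-2}.
$$

The central cube of side $R/8$ contains at least $cR^d$ cells with pairwise disjoint vertices. Each of them independently has $d$ radii in $[\Lambda/2,\Lambda]$ with probability at least $c\Lambda^{-d\alpha}$. Since $R^d\ge R^2\ge\Lambda^{1+d\alpha}$, the expected number of such cells diverges. With probability tending to one,

$$
M\gtrsim\Lambda^dR^d\Lambda^{-d\alpha}=R^dm_0 .
$$

Hence $\tau E\le M$ in a fraction of the boxes tending to one. By (V2), $P(\tau)\gtrsim R^{-d}$. Letting $\delta\to0$ completes the proof. ∎

**Remark 4.8 (shape of the flow).** The average of $d_{\rm S}$ over $\ln\tau$, between $\Lambda^{s_1}$ and $\Lambda^{s_2}$, tends to $2(\theta(s_2)-\theta(s_1))/(s_2-s_1)$. It is thus $\min\{D_k,d\}$ within the $k$-th window and $d$ beyond $\Lambda^{d+1}$. For the value $\alpha=1$ singled out in [3], the successive dimensions are:

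| | $1\ll\tau\ll\Lambda^2$ | $\Lambda^2\ll\tau\ll\Lambda^3$ | $\Lambda^3\ll\tau\ll\Lambda^4$ | $\tau\gg\Lambda^4$ |
|---|---|---|---|---|
| $d=2$ | $1$ | $4/3$ | $2$ | $2$ |
| $d=3$ | $1$ | $4/3$ | $3/2$ | $3$ |

Whenever $D_k<d$, the function $\theta$ jumps upwards at $s=k+1$. Each such plateau therefore ends in a peak of $d_{\rm S}$ whose height diverges with $\Lambda$. The onset of the first peak is visible in (4.6), which grows like $2t$. Neither the higher plateaux nor these peaks occur for the equilateral power-law superpositions of [3,4].

### 4.5 Dimensional flow in a single spin network

So far $P$ has been an expectation value. In the local state it is also the value on almost every branch of the superposition.

**Proposition 4.9 (self-averaging).** In the local state on the finite torus,

$$
{\rm Prob}\Big(N^{-d}\big|{\rm Tr}\,e^{\tau\Delta}-\langle{\rm Tr}\,e^{\tau\Delta}\rangle\big|>\eta\Big)\le2e^{-c\eta^2N^d},
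$$

where $c$ depends only on $d$. For each fixed $\Lambda$ and almost every realization of the labels, the normalized heat trace and the spectral dimension of that single geometry converge to $P(\tau)$ and $d_{\rm S}(\tau)$ as $N\to\infty$, for all $\tau>0$.

*Proof.* By (V3), changing one radius changes $\mathcal N(\lambda)$ by a bounded amount, uniformly in $\lambda$. The same then holds for ${\rm Tr}\,e^{\tau\Delta}$. The estimate is McDiarmid's bounded-difference inequality [16] for the $N^d$ independent radii.

The Borel-Cantelli lemma gives almost sure convergence at all rational $\tau$. The heat traces are convex in $\tau$ and their limit is differentiable. Convergence therefore extends to all $\tau>0$ and to the first derivative. ∎

In $d=2$ these geometries are individual spin-network states on the regular triangulation. They have the flow of Theorems 4.6 and 4.7 without any superposition of spins or complexes.

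## 5 Conclusions

Dimensional flow in discrete quantum geometries does not depend on a macroscopic superposition of lattices. With the label distribution of [3], independent local fluctuations give the same first plateau $d_{\rm S}=\alpha$, now as a theorem for the full barycentric Laplacian. They also give the further plateaux $2k\alpha/(k+1)$, each produced by clusters of $k$ large vertices. The flow survives the thermodynamic limit and is a property of single basis states. With arbitrary correlations, the spectral dimension ranges over exactly the interval of Corollary 3.2.

The exponents are insensitive to details of the Laplacian. If $V_a$ and $w_f$ are changed by bounded factors, the new counting function lies between $\mathcal N(c\lambda)$ and $\mathcal N(C\lambda)$. Corollary 3.2 and Theorem 4.7 are then unchanged.

Three limitations remain. First, the states are kinematical, so $\alpha$ is still a parameter and is not derived from a Hamiltonian constraint or a spin-foam amplitude. Second, for $d\ge3$ the basis states are edge-length geometries, and I have not constructed the corresponding operator on $3+1$ spin networks. Third, pointwise convergence of $d_{\rm S}$ is proved for the plateaux below $d$, whereas the value $d$ is established as a logarithmic average.

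Theorem 3.1 gives a concrete test for future dynamical calculations on the lattice. A state with a gap in the facet volumes can have a persistent dimensional reduction only if the moment of order $d(d+1)/2$ of its cell diameters diverges.
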